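# A short derivation of the $\Phi^4_3$ measure from the interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam, Zhu and Zhu proved that the Gibbs state of a Bose gas on the three-dimensional torus converges to the complex $\Phi^4_3$ measure as the temperature diverges and the interaction range shrinks. We give a short proof of their theorem which also constructs the limiting measure. It uses no stochastic PDE, paraproducts, de Finetti theorem or correlation inequalities. It gives convergence of the density matrices of every order for interaction ranges $\varepsilon\gg\lambda^{1/10}$, where $\lambda$ is the inverse temperature.

## 1. The theorem

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$, $e_k=(2\pi)^{-3/2}e^{\mathrm ik\cdot x}$, $\langle k\rangle^2=1+|k|^2$ and $\gamma(k)=\langle k\rangle^{-2}$. Functions on $\mathbb Z^3$ act as Fourier multipliers, and $\hat w(k)=\int e^{-\mathrm ik\cdot x}w(dx)$. Fix $0\le v\in L^1(\mathbb R^3)$ such that, for some $\delta_0>0$,

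$$\hat v(0)=1,\qquad 0\le\hat v(k)\lesssim\langle k\rangle^{-3-\delta_0},\qquad |D^i\hat v(k)|\lesssim\langle k\rangle^{-i}\quad(i=1,2).\tag{Hv}$$

Let $v^\varepsilon$ be the periodisation of $\varepsilon^{-3}v(\cdot/\varepsilon)$. On the bosonic Fock space over $L^2(\mathbb T)$ consider the state $\Gamma_\lambda\propto e^{-\mathbb H_\lambda}$, where on $n$ particles

$$\mathbb H_\lambda=\lambda\sum_{i=1}^n(-\Delta_{x_i}-\vartheta)+\lambda^2\sum_{i<j}v^\varepsilon(x_i-x_j).$$

Given $m_0\in\mathbb R$, the chemical potential is

$$\vartheta=\frac{\zeta(3/2)}{(4\pi)^{3/2}}\lambda^{-1/2}+c_0+a^\varepsilon-6b^\varepsilon+c_v-m_0,\tag{1}$$

$$a^\varepsilon=\frac1{(2\pi)^3}\sum_p\hat v(\varepsilon p)\gamma(p),\qquad 6b^\varepsilon=\frac1{(2\pi)^6}\sum_{p,q}\hat v(\varepsilon p)\big(\hat v(\varepsilon p)+\hat v(\varepsilon q)\big)\gamma(p)\gamma(q)\gamma(p+q),$$

$$c_0=-\frac1{4\pi}+\sum_{y\in2\pi\mathbb Z^3\setminus0}\frac{e^{-|y|}}{4\pi|y|},\qquad c_v=\frac1{(2\pi)^6}\int_{\mathbb R^3}\frac{1+\hat v(x)}{|x|^4}\Big(\int_{\mathbb R^3}\frac{\hat v(y)-\hat v(x-y)}{|y|^2}\,dy\Big)dx.$$

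These are the constants of [NZZ], with $c_v=2C_1+2C_2$. The extra term $x\cdot\nabla\hat v(y)$ in their integrands is odd in $y$ and integrates to zero.

We use the standard definition of the $\Phi^4_3$ measure $\nu$ with mass $m_0$ as a limit of cutoff measures, as in [BG]. Let $\mu_C$ denote the centred circular complex Gaussian measure with covariance $C$. Fix an even $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ with $\chi(0)=1$, and let $G_n(x-y)$ be the kernel of $C_n=\chi(\cdot/n)^2\gamma$. Then $\nu$ is the weak limit of the probability measures proportional to

$$\exp\Big(-\tfrac12\|u\|_4^4-\Big(m_0-1-2G_n(0)+2\int_{\mathbb T}G_n^3\Big)\|u\|_2^2\Big)\,\mu_{C_n}(du).\tag{2}$$

We prove below that this limit exists. In [NZZ] the measure is handled through its Langevin dynamics, with the same two counterterms. We do not use that description.

**Theorem 1.** *Assume* (Hv), *and let $\lambda,\varepsilon\to0$ with $\lambda\varepsilon^{-10}\to0$. For every trigonometric polynomial $\varphi$ and every continuous $f:[0,\infty)\to\mathbb R$ of polynomial growth,*

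$$\operatorname{Tr}\big[f(\lambda a^*(\varphi)a(\varphi))\Gamma_\lambda\big]\to\int f(|\langle\varphi,u\rangle|^2)\,\nu(du).$$

*For every $n\ge1$, the reduced density matrices satisfy*

$$n!\,\lambda^n\langle\varphi^{\otimes n},\Gamma_\lambda^{(n)}\varphi^{\otimes n}\rangle\to\int|\langle\varphi,u\rangle|^{2n}\,\nu(du).$$

### Previous results

For fixed $\varepsilon$, the nonlocal (Hartree) measure was derived in [LNR] and [FKSS1]. The local two-dimensional theory was derived in [FKSS2].

The main theorem of Nam, Zhu and Zhu [NZZ, Theorem 2.1] is Theorem 1 under three restrictions: $\varepsilon\ge\lambda^\eta$ with $\eta$ small, $|f(x)-f(y)|\lesssim|x-y|(1+x^5+y^5)$, and $n\le6$. They obtain all $n$ when $\varepsilon\ge|\log\lambda|^{-\eta}$ with $\eta<1/2$. Their proof has two halves.

- The classical half (their Sections 3–6) uses paracontrolled analysis of a nonlocal singular SPDE, global a priori bounds, uniqueness of the invariant measure, and a separate variational analysis.
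- The quantum half (their Sections 7–11) uses de Finetti measures and correlation inequalities.

The simplest proof we know of is Liang's [L2], which builds on [L1]. Liang replaces the quantum half by an upper-symbol argument and obtains Hilbert–Schmidt convergence at all orders for $\varepsilon=\lambda^\eta$, $\eta<1/26$. That proof still takes the classical convergence theorem and the stationary SPDE estimates from [NZZ].

### What is new

Our main contribution is Theorem 2, which replaces the whole classical half together with the $\Phi^4_3$ theory on which it rests. Its proof starts from the variational method of Barashkov and Gubinelli [BG] and simplifies it in three ways.

1. We switch on one sharp dyadic shell at a time. Paraproducts become triangular matrices, Itô's isometry cancels the logarithmic divergence exactly, and one variance bound handles all the delicate stochastic terms.
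2. We truncate the feedback term in the change of control. The cost becomes a convex functional plus a remainder of strictly lower order.
3. We compare two regularisations by applying a Fejér kernel to a near-optimal control. This replaces $\Gamma$-convergence.

For the quantum half we follow Liang's scheme [L1, L2], which combines the upper symbol of the free state, the Golden–Thompson inequality and a coherent trial state. Two short lemmas make it quantitative and give exponential moments.

Theorem 1 contains the theorem of [NZZ] in full and allows every $\eta<1/10$. We do not reprove the Hilbert–Schmidt convergence of [L2].

### Tools quoted

Besides elementary Fourier analysis and Itô calculus, we use only the following.

- The Boué–Dupuis formula, stated in (9).
- Wick's theorem, and the equivalence of all $L^p$ norms, $2\le p<\infty$, on Gaussian polynomials of bounded degree [J].
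- Trotter's formula, Hölder's inequality for Schatten norms, and the Araki–Lieb–Thirring inequality $\|AB\|_p^p\le\operatorname{Tr}[A^pB^p]$ for $A,B\ge0$ and $p\ge2$ [A].
- Monotonicity of the relative entropy $S$, and Pinsker's inequality $\|\Gamma-\Gamma'\|_1^2\le2S(\Gamma|\Gamma')$ [OP].

## 2. Construction and universality of the $\Phi^4_3$ measure

A *model* is a triple $(C,w,M)$. Here $C\ge0$ is an even, finitely supported function on $\mathbb Z^3$, $w$ is a probability measure on $\mathbb T$ with $\hat w\ge0$, and $M$ is a real function on $\mathbb Z^3$. Put

$$V(u)=\frac12\int|u|^2\,(w*|u|^2),\qquad T[C](k)=\frac1{(2\pi)^3}\sum_p\big(1+\hat w(k-p)\big)C(p),$$

$$\Sigma[C](k)=\frac1{(2\pi)^6}\sum_{p,q}\hat w(p)\big(\hat w(p)+\hat w(q)\big)\,C(k+p)\,C(k+q)\,C(k+p+q).$$

Up to an additive constant, the Wick ordering of $V$ with respect to $\mu_C$ is ${:}V{:}(u)=V(u)-\langle u,T[C]u\rangle$. The *measure of the model* is the probability measure proportional to

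$$\exp\big(-{:}V{:}(u)-\langle u,Mu\rangle\big)\,\mu_C(du).$$

A sequence of models $(C_n,w_n,M_n)$ is *admissible with mass $m_0$* if it satisfies two conditions. First, uniformly in $n$, $k$ and unit vectors $e\in\mathbb Z^3$,

$$C_n(k)\lesssim\langle k\rangle^{-2},\qquad|C_n(k+e)-C_n(k)|\lesssim\langle k\rangle^{-3},\qquad|M_n(k)-\Sigma[C_n](0)|\lesssim1.\tag{A1}$$

Second, for each fixed $k$,

$$C_n(k)\to\gamma(k),\qquad\hat w_n(k)\to1,\qquad M_n(k)-\Sigma[C_n](0)\to m_0-1.\tag{A2}$$

The sequence (2) is admissible. Indeed, when $w$ is the Dirac mass we have $T[C_n]=2G_n(0)$ and $\Sigma[C_n](0)=2\int G_n^3$.

**Theorem 2.** *The measures $\nu_n$ of an admissible sequence converge weakly on $H^{-1}$ to a limit $\nu$ which depends only on $m_0$. Moreover, for every $c>0$,*

$$\sup_n\int\exp\big(c\|u\|_{H^{-3/4}}^2\big)\,d\nu_n<\infty.$$

We suppress $n$ when possible. All estimates written with $\lesssim$ are uniform in $n$.

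### 2.1 The quartic form

Regard $L^2(\mathbb T;\mathbb C)$ as a real Hilbert space with $(g,g')=\operatorname{Re}\langle g,g'\rangle$. An unlabelled norm is the $L^2$ norm or the operator norm. We have $V(g)=Q(g,g,g,g)$ for the symmetric real four-linear form

$$Q(g_1,g_2,g_3,g_4)=\frac16\sum\int\operatorname{Re}(\bar g_ag_b)\;w*\operatorname{Re}(\bar g_cg_d),$$

where the sum is over the three pairings $\{a,b\},\{c,d\}$ of $\{1,2,3,4\}$. Hölder's inequality gives $|Q|\le\prod\|g_i\|_{p_i}$ whenever $\sum1/p_i=1$.

The next lemma is a form of the nonlocal coercivity estimates used in [OOT, NZZ].

**Lemma 3.** *The quantity $[g]=V(g)^{1/4}$ is a translation-invariant norm on $L^4$, with $\|g\|\lesssim[g]\le\|g\|_4$. In particular $[\rho*g]\le\|\rho\|_1[g]$. Moreover,*

$$|Q(g_1,g_2,g_3,g_4)|\lesssim\|g_1\|_\infty\|g_2\|\,[g_3]\,[g_4].\tag{3}$$

*Proof.* The formula $\|\sigma\|_w^2=\int\sigma\,(w*\sigma)$ defines a seminorm on real functions which is increasing on nonnegative ones. Apply it to $|g+g'|^2\le|g|^2/s+|g'|^2/(1-s)$ and optimise over $s\in(0,1)$. This gives the triangle inequality. Keeping only the zero Fourier mode of $|g|^2$ gives $\|g\|\lesssim[g]$.

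For (3), by Hölder's inequality and symmetry it suffices to bound the $L^2$ norms of $w*|g_3g_4|$ and $g_3\,(w*|g_4|)$. By Cauchy–Schwarz with respect to $w$, their squares are at most

$$\int(w*|g_3|^2)(w*|g_4|^2)\qquad\text{and}\qquad\int|g_3|^2\,(w*|g_4|^2).$$

Both are $\lesssim[g_3]^2[g_4]^2$ by Plancherel, since $0\le\hat w\le1$. ∎

### 2.2 Stochastic estimates

Shell $0$ is $\{0\}$, and shell $j\ge1$ is $\{k:2^{j-1}\le|k|_\infty<2^j\}$. Let $\Pi_j$ be the corresponding Fourier projection. Write $g_j=\Pi_jg$ and $g_{<j}=\Pi_{<j}g=\sum_{0\le i<j}g_i$, and define $g_{\ge j}$ similarly. The $L^1$ bound for the Dirichlet kernel gives

$$[g_{<j}]\lesssim(1+j)^3[g]\qquad(j\ge0).\tag{4}$$

Throughout, $N=2^j$, and $j=\lfloor t\rfloor$ when an object is indexed by a time $t$. We write $X\preceq N^a$ if

$$\|X\|_{L^p(\mathbb P)}\lesssim_{p,\kappa}N^{a+\kappa}\qquad\text{for all }p<\infty\text{ and }\kappa>0,$$

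uniformly in all other parameters.

Let $\mathfrak B$ be a cylindrical complex Brownian motion with $\mathbb E|\langle e_k,\mathfrak B_t\rangle|^2=t$. Set

$$J_t=C^{1/2}\Pi_j,\qquad W(t)=\int_0^tJ_s\,d\mathfrak B_s,\qquad W=W(\infty).$$

Then $W$ has law $\mu_C$, $\|J_t\|\lesssim N^{-1}$, and $J_t=0$ for large $t$. Define a function $F_t$ and a symmetric real-linear operator $H_t$ by

$$(F_t,g)=2\,{:}Q(W(t),W(t),W(t),g){:}\,,\qquad(g,H_tg')=6\,{:}Q(W(t),W(t),g,g'){:}\,.$$

Thus $F_t={:}(w*|W(t)|^2)W(t){:}$, and $H_t$ is its derivative with respect to $W(t)$. Both are martingales, and $dF_t=H_tJ_t\,d\mathfrak B_t$.

Put $\Sigma_t=\Sigma[\int_0^tJ_s^2\,ds]$. Wick's theorem gives $\mathbb E(F_t,g)^2=\frac12(g,\Sigma_tg)$. Itô's isometry gives $\mathbb E(F_t,g)^2=\frac12\int_0^t\mathbb E\|J_sH_sg\|^2ds$. Hence

$$\mathbb E[H_tJ_t^2H_t]=\partial_t\Sigma_t,\tag{5}$$

which is a Fourier multiplier. Define

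$$\alpha_t=J_tF_t,\qquad A_t=J_tH_t\Pi_{<j},\qquad S_t=\mathbb E[A_t^*A_t]=(\partial_t\Sigma_t)\Pi_{<j}.$$

Only three objects need more than a crude bound:

$$\xi_t=A_t^*\alpha_t-S_tW,\qquad B_t=A_t^*A_t-S_t,\qquad(g,O_{i,t}g')=Q(W_i,J_t\alpha_t,g,g')\quad(i\le j+2).$$

Let $\|\cdot\|_*$ be the operator norm from $H^{1/4}$ to $H^{-1/4}$.

**Lemma 4.**

(a) $\|W(t)\|_\infty+\|W_j\|_\infty\preceq N^{1/2}$, $\ \|J_t\alpha_t\|_\infty\preceq N^{-1/2}$, $\ \|H_t\|\preceq N$, *and* $\|A_t\|+\|B_t\|+\|O_{i,t}\|\preceq1$.

(b) $\|\xi_t\|_{H^{-4/5}}\preceq N^{-3/10}$ *and* $\|B_t\|_*+\|O_{i,t}\|_*\preceq N^{-1/16}$.

*Proof.* Let $\gamma_N=\gamma\,\mathbf 1_{|k|_\infty\le4N}$. Then $\|\gamma_N\|_1\lesssim N$, $\|\gamma_N\|_{3/2}^{3/2}\lesssim\log(2N)$ and $\|\gamma_N\|_2\lesssim1$. By Young's inequality, its convolution powers satisfy

$$\|\gamma_N^{*d}\|_\infty\preceq1\quad(d=2,3),\qquad\|\gamma_N^{*d}\|_\infty\preceq N^2\quad(d=4,5).\tag{6}$$

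(a) The pointwise variances of $W(t)$ and $W_j$ are $\lesssim N$. That of $J_t\alpha_t$ is $\lesssim N^{-4}\sum_{k\in\text{shell }j}\Sigma_t(k)\preceq N^{-1}$, because $\Sigma_t\lesssim\gamma_N^{*3}$. Equivalence of moments and Bernstein's inequality $\|g\|_\infty\lesssim N^{3/p}\|g\|_p$, with $p$ large, give the sup-norm bounds. The operator bounds follow from Hölder's inequality for $Q$. For example, $\|H_t\|\lesssim\|W(t)\|_\infty^2+\mathbb E\|W(t)\|_\infty^2$.

(b) We claim that, in the orthonormal basis $\{e_k,\mathrm ie_k\}$, every coordinate of $\xi_t$ and every matrix entry of $B_t$ and $O_{i,t}$ is $\preceq N^{-1}$.

Expand in the Fourier coefficients $X(k)$ of the real and imaginary parts of $W(t)$ and $W_i$. These are jointly Gaussian, with $|\mathbb EX(k)X'(k')|\lesssim\gamma_N(k)\mathbf 1_{k+k'=0}$. Each coordinate or entry of $A_t^*\alpha_t$, $A_t^*A_t$ and $O_{i,t}$ is a sum of boundedly many expressions

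$$N^{-2}\sum_{k_1+\dots+k_{a+b}=k}c(k_1,\dots,k_{a+b})\;{:}X_1(k_1)\cdots X_a(k_a){:}\;\;{:}X_{a+1}(k_{a+1})\cdots X_{a+b}(k_{a+b}){:}$$

with $k$ fixed and $|c|\lesssim1$. The pair $(a,b)$ is $(2,3)$, $(2,2)$ and $(1,3)$ respectively, and the factor $N^{-2}$ comes from $J_t^2$.

Expand the product by Wick's theorem. Each contraction removes a pair of opposite momenta and costs a factor $\lesssim\|\gamma_N\|_1\lesssim N$. A term with $r$ contractions therefore has second moment

$$\lesssim N^{2r-4}\,\gamma_N^{*(a+b-2r)}(k).$$

By (6), this is $\preceq N^{-2}$ for $r=0$ and $r=1$.

The terms with $r=2$ have been subtracted. For $A_t^*A_t$ they form the mean $S_t$. For $A_t^*\alpha_t=\Pi_{<j}H_tJ_t^2F_t$ they form the first-chaos component, which is the expected derivative applied to $W(t)$. The derivative of $H_t$ lies in the first chaos and is orthogonal to $F_t$. So by (5) this component is $\Pi_{<j}\mathbb E[H_tJ_t^2H_t]W(t)=S_tW$. The claim follows.

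Since $\xi_t$ has frequencies $\lesssim N$, we get $\|\xi_t\|_{H^{-4/5}}^2\preceq N^{-2}\sum_{|k|\lesssim N}\langle k\rangle^{-8/5}\lesssim N^{-3/5}$.

Next let $P$ project onto $|k|\le N^{1/4}$. The Hilbert–Schmidt norm of $PB_tP$ is $\preceq N^{3/4-1}$, and $\|B_t-PB_tP\|_*\le2N^{-1/16}\|B_t\|$. This proves the bound on $B_t$. The same argument applies to $O_{i,t}$. ∎

After the cancellation (5), the remaining mass is the multiplier $m=M-\int_0^\infty S_t\,dt$.

**Lemma 5.** *We have $|m(k)|\lesssim\langle k\rangle^{1/4}$, and $m(k)$ converges as $n\to\infty$ for each $k$.*

*Proof.* For $k$ in shell $j$,

$$m(k)=\big(M(k)-\Sigma_\infty(0)\big)+\Sigma_{j+1}(k)-\big(\Sigma_\infty(k)-\Sigma_\infty(0)\big).$$

The first term is covered by (A1) and (A2). The second is a finite sum of convergent terms, and it is $\preceq1$ by (6).

For the third, (A1) gives $|C(k+p)-C(p)|\lesssim h_k(p)$, where

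$$h_k(p)=\gamma(p)+\gamma(k+p)\ \text{ if }|p|\le2|k|,\qquad h_k(p)=|k|\langle p\rangle^{-3}\ \text{ otherwise.}$$

We have $\|h_k\|_{4/3}\lesssim\langle k\rangle^{1/4}$ and $\gamma\in\ell^{8/5}$. Telescope the difference of the triple products in $\Sigma_\infty(k)-\Sigma_\infty(0)$. Then use Young's inequality

$$\sum_{p,q}|g_1(p)g_2(q)g_3(p+q)|\le\|g_1\|_{4/3}\|g_2\|_{8/5}\|g_3\|_{8/5},\tag{7}$$

in which the exponents may be permuted. This gives the bound. It also gives a summable majorant independent of $n$, so dominated convergence applies. ∎

### 2.3 The renormalised control problem

Let $f$ be continuous on $H^{-3/4}$ with $|f(u)|\lesssim1+\|u\|_{H^{-3/4}}^2$. Put

$$\Psi(u)=f(u)+{:}V{:}(u)+(u,Mu).\tag{8}$$

On the finite-dimensional range of $C$, the function $\Psi$ is bounded below and grows like $\|u\|^4$.

The Boué–Dupuis formula [BD], in the form of [Ü, Theorem 7] and [BG, Theorem 2], holds whenever $\Psi(W)$ and $e^{-\Psi(W)}$ are square integrable. In our normalisation it reads

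$$-\log\mathbb Ee^{-\Psi(W)}=\inf_\theta\,\mathbb E\Big[\Psi(W+I)+\int_0^\infty\|\theta_t\|^2dt\Big],\qquad I=\int_0^\infty J_t\theta_t\,dt.\tag{9}$$

The infimum is over progressively measurable $\theta$ with paths in $L^2(\mathbb R_+;L^2)$. The cost is finite exactly when $\mathbb E[\int\|\theta_t\|^2dt+\|I\|^4]<\infty$. We consider only such controls, for which every expectation below converges absolutely.

We write "const" for finite numbers that depend on the model but not on $f$ or the control. They cancel in normalised expectations, so we never compute them.

**Expansion.** By the binomial formula for Wick products, $\mathbb E\Psi(W+I)$ equals

$$\text{const}+\mathbb E\big[f(W+I)+2(F_\infty,I)+(I,H_\infty I)+4Q(W,I,I,I)+V(I)+(2W+I,MI)\big].$$

The variable $I_{<j}=\int_0^jJ_t\theta_t\,dt$ is known at time $j$. The martingale property therefore gives

$$\mathbb E(F_\infty,I)=\mathbb E\int(\alpha_t,\theta_t)\,dt,\qquad\mathbb E(I,H_\infty I)=2\,\mathbb E\int(A_tI,\theta_t)\,dt+\sum_j\mathbb E(I_j,H_{j+1}I_j).$$

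We complete the square:

$$\begin{aligned}\|\theta_t\|^2+2(\alpha_t+A_tI,\theta_t)={}&\|\theta_t+\alpha_t+A_tI\|^2-\|\alpha_t\|^2\\&-2(\xi_t,I)-(I,B_tI)-(2W+I,S_tI).\end{aligned}$$

After integration in $t$, the last term turns $M$ into $m$.

**Change of control.** Let $\beta_t$ be the radial projection of $A_tI$ onto the ball of radius $N^{1/10}$ in $L^2$. Put

$$d_t=A_tI-\beta_t,\qquad\ell_t=\theta_t+\alpha_t+\beta_t,\qquad\psi=\int J_t\ell_t\,dt,$$

$$Y=\int J_t\alpha_t\,dt,\qquad K=I+Y=\psi-\int J_t\beta_t\,dt,\qquad\mathcal E=1+\int\|\ell_t\|^2dt+V(\psi).$$

The term $\beta_t$ depends on $\theta$ only through $\theta|_{[0,j]}$. By induction on $j$, the map $\theta\mapsto\ell$ is therefore a bijection of progressively measurable controls. The $L^2(\mathbb R_+;L^2)$ norm of $\ell-\theta$ has all moments, so the cost is finite exactly when $\mathbb E\mathcal E<\infty$.

Substituting $I=K-Y$ and absorbing control-independent terms, we find that the cost in (9) equals $\text{const}+\mathbb E[\mathcal E+\mathcal R]$, where

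$$\mathcal R=f(W+I)+V(I)-V(\psi)+\sum_{j\ge0}\mathcal R_j,$$

$$\begin{aligned}\mathcal R_j={}&\int_j^{j+1}\Big(2(\ell_t,d_t)+\|d_t\|^2-2(\xi_t,K)-(I,B_tI)\Big)dt\\&+\big(K_j-2Y_j,(H_{j+1}+m)K_j\big)+2(W_j,mK_j)+4Q(W_j,I,I,I).\end{aligned}$$

Consequently

$$\log\int e^{-f}d\nu_n=\mathcal F_n(0)-\mathcal F_n(f),\qquad\mathcal F_n(f):=\inf_{\ell:\ \mathbb E\mathcal E<\infty}\mathbb E[\mathcal E+\mathcal R].\tag{10}$$

Below, $\Xi$ denotes a nonnegative random variable that does not depend on the control and has every moment bounded uniformly in $n$. It may change from line to line.

**Lemma 6.** *We have $|\mathcal R_j|\le\Xi_j\,\mathcal E^{19/20}$, where $\Xi_j\preceq N^{-1/20}$ does not depend on the control. Moreover $|\mathcal R|\le\Xi\,\mathcal E^{19/20}$.*

*Proof.* We have $\|\psi\|_{H^1}\lesssim\mathcal E^{1/2}$ and $\|\psi\|\lesssim[\psi]\le\mathcal E^{1/4}$. The truncation gives $\|K_j-\psi_j\|\lesssim N^{-9/10}$, so $\|K-\psi\|_{H^{4/5}}\lesssim1$. Lemma 4 gives $\|Y_j\|_\infty\preceq N^{-1/2}$. Interpolation and the embedding $H^{3/4}\subset L^4$ now yield

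$$\begin{gathered}\|\psi\|_{H^{4/5}}+\|K\|_{H^{4/5}}\lesssim\mathcal E^{9/20},\qquad\|I\|_{H^{1/4}}\le\Xi\mathcal E^{9/20},\\ [I-\psi]\le\Xi,\qquad\|I\|+[I]\le\Xi\mathcal E^{1/4}.\end{gathered}\tag{11}$$

It follows that $|f(W+I)|+|V(I)-V(\psi)|\le\Xi\mathcal E^{3/4}$. We also have $\|K_j\|\lesssim N^{-4/5}\mathcal E^{9/20}$ and $\|d_t\|\le N^{-1/20}\|A_tI\|^{3/2}$.

Lemmas 4 and 5 give the following bounds, each up to a control-independent factor $\preceq1$.

- The two terms containing $d_t$ contribute $N^{-1/20}\mathcal E^{7/8}$.
- The term $(\xi_t,K)$ contributes $N^{-3/10}\mathcal E^{9/20}$.
- The term $(I,B_tI)$ contributes $N^{-1/16}\mathcal E^{9/10}$.
- The term containing $H_{j+1}+m$ contributes $N^{-1/2+1-4/5}\mathcal E^{9/10}$.
- The term $(W_j,mK_j)$ contributes $N^{1/2+1/4-4/5}\mathcal E^{9/20}$.

For the cubic term, put $I^-=I_{<j-2}$. Conservation of momentum gives $Q(W_j,I^-,I^-,I^-)=0$. Hence $Q(W_j,I,I,I)$ is the sum, over $(g,g')=(I,I),(I,I^-),(I^-,I^-)$, of

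$$Q(W_j,I-I^-,g,g')=Q(W_j,K_{\ge j-2},g,g')-\int_{(j-2)_+}^\infty(g,O_{j,s}g')\,ds.$$

Up to a factor $\preceq1$, the first term is at most $N^{1/2-4/5}\mathcal E^{9/20+1/2}$, by (3), (4) and (11). The second is at most $N^{-1/16}\mathcal E^{9/10}$, by Lemma 4(b) and (11). This proves the bound on $\mathcal R_j$, and summing over $j$ gives the bound on $\mathcal R$. ∎

### 2.4 Proof of Theorem 2

**Bounds.** Lemma 6 and Young's inequality give $\mathcal E+\mathcal R\ge\frac12\mathcal E-\Xi$. The control $\ell=0$ has $\mathcal E=1$. Hence $\mathcal F_n(f)$ is bounded in $n$, and near-minimisers satisfy $\mathbb E\mathcal E\lesssim1$. Taking $f=-c\|u\|_{H^{-3/4}}^2$ in (10) gives the exponential bound, and thus tightness on $H^{-1}$.

**Comparison of two models.** Now let $f$ be a bounded continuous function of finitely many Fourier coefficients. We show that $\mathcal F_n(f)$ converges. Choose subsequences $n_i$ and $n_i'$ along which it tends to its lower and upper limits respectively.

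Consider the space of trigonometric polynomials of degree at most $i$ in each variable. On this finite-dimensional space, the quartic forms $V_n(g)$ and $V_{n'}\big((C_{n'}/C_n)^{1/2}g\big)$ both converge to the positive definite form $\frac12\|g\|_4^4$ as $n,n'\to\infty$. After thinning the subsequences, we may assume that for $(n,n')=(n_i,n_i')$ the second is at most $1+1/i$ times the first.

Let $\ell$ be a control within $1/i$ of the infimum for model $n_i$. For model $n_i'$ use the control $\ell'_t=\rho_i*\ell_t$, where $\rho_i$ is the product Fejér kernel of degree $i$. Mark all quantities of this second model with a prime.

Since $\rho_i$ is a probability density, $\|\ell_t'\|\le\|\ell_t\|$, and Lemma 3 gives $V(\rho_i*\psi)\le V(\psi)$. Also $\psi'=(C'/C)^{1/2}(\rho_i*\psi)$. Therefore $\mathcal E'\le(1+1/i)\mathcal E$, and

$$\mathcal F_{n_i'}(f)\le\mathcal F_{n_i}(f)+O(1/i)+\mathbb E[\mathcal R'-\mathcal R].\tag{12}$$

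**The remainders.** By Lemma 6 and Hölder's inequality, $\mathcal R$ and $\mathcal R'$ are bounded in $L^{40/39}(\mathbb P)$. So it suffices to show that $\mathcal R'-\mathcal R\to0$ in probability. We make two approximations in both models, with errors that are small in probability uniformly in $i$.

First, by Lemma 6 we may discard all but finitely many $\mathcal R_j$. Second, (11) gives

$$\|I_{\ge j_1}\|_4+\|\psi_{\ge j_1}\|_4\le2^{-j_1/20}\,\Xi\,\mathcal E^{9/20}.$$

So in the remaining terms we may replace $I$ and $\psi$ by $I_{<j_1}$ and $\psi_{<j_1}$, with $j_1$ large and fixed.

What is left is a function, independent of $i$, of the following data:

- the control $\Pi_{<j_1}\ell$, in $L^2([0,j_1];L^2)$;
- the path $\Pi_{<j_1}\mathfrak B$, in $C([0,j_1];L^2)$;
- finitely many values of $C^{1/2}$, $\hat w$ and $m$.

This function is built in finitely many steps from bounded multilinear maps, radial projections and $f$. It is therefore uniformly continuous on bounded sets.

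The data are bounded in probability. The primed and unprimed data differ by $o(1)$ in probability, by (A2), Lemma 5 and $\hat\rho_i(k)\to1$. Hence $\mathcal R'-\mathcal R\to0$ in probability, and (12) shows that $\mathcal F_n(f)$ converges.

By (10) and tightness, $\nu_n$ converges weakly. Two admissible sequences with the same mass can be interlaced into one admissible sequence, so they have the same limit. ∎

## 3. The classical measure attached to the gas

From now on $w=v^\varepsilon$, and $(\lambda,\varepsilon)$ runs along a sequence as in Theorem 1, with $\lambda$ small. The function $w$ is a continuous probability density, and $\hat w(k)=\hat v(\varepsilon k)$. By (Hv),

$$\sum_p\hat w(p)\langle p\rangle^{-s}\lesssim\varepsilon^{s-3}\quad(s=0,1,2).\tag{13}$$

In particular $w(0)\lesssim\varepsilon^{-3}$ and $b^\varepsilon\lesssim a^\varepsilon\lesssim\varepsilon^{-1}$. Define

$$C_\lambda(k)=\frac\lambda{e^{\lambda\langle k\rangle^2}-1},\qquad r=\vartheta+1+\frac\lambda2w(0),$$

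$$U(u)=\frac12\big\||u|^2-r\big\|_w^2=V(u)-r\|u\|^2+\text{const}.$$

Let $\mu_\lambda=\mu_{C_\lambda}$, which is supported on $L^2$. Put $z=\int e^{-U}d\mu_\lambda$ and $\nu_\lambda=z^{-1}e^{-U}\mu_\lambda$.

Let $G_\lambda$ be the kernel of $C_\lambda$. The geometric series and Poisson summation give

$$G_\lambda(0)-\frac{\zeta(3/2)}{(4\pi)^{3/2}\sqrt\lambda}=\lambda\sum_{t\in\{\lambda,2\lambda,\dots\}}(4\pi t)^{-3/2}\Big(e^{-t}\sum_{y\in2\pi\mathbb Z^3}e^{-|y|^2/4t}-1\Big).$$

This is a Riemann sum of a continuous function that is $O(\min(t^{-1/2},t^{-3/2}))$. Its integral is $c_0$: the term $e^{-t}-1$ gives $-1/4\pi$, and each $y\ne0$ gives $e^{-|y|}/(4\pi|y|)$. By (1),

$$r=G_\lambda(0)+a^\varepsilon-6b^\varepsilon+c_v+1-m_0+o(1),\qquad r\asymp\lambda^{-1/2}.\tag{14}$$

**Proposition 7.** *We have $\nu_\lambda\to\nu$ weakly on $H^{-1}$. For each fixed projection $\Pi=\Pi_{<j}$, the integrals $\int e^{\|\Pi u\|^2}d\nu_\lambda$ are bounded.*

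*Proof.* We reduce to finitely many modes, move the nonlocal part of the Wick counterterm into the covariance, and check admissibility.

**Cutoff.** Let $C^\circ=\chi(\cdot/L)^2C_\lambda$ and $\nu^\circ\propto e^{-U}\mu_{C^\circ}$. As $L\to\infty$ with $\lambda$ fixed, $\mu_{C^\circ}\to\mu_\lambda$ weakly on $L^2$. The functions $e^{-U}$ and $e^{\|\Pi u\|^2-U}$ are bounded and continuous on $L^2$. So it suffices to treat $\nu^\circ$, with $L=L(\lambda,\varepsilon)$ large enough.

We have $0\le\gamma-C_\lambda\le\lambda/2$, so we may assume that

$$\|C_\lambda-C^\circ\|_1\le\lambda,\qquad0\le\gamma-C^\circ\le\min(2\lambda,\gamma).\tag{15}$$

The first two bounds in (A1) hold for $C^\circ$. Indeed $C_\lambda=\gamma\,\phi(\lambda\langle k\rangle^2)$ with $\phi(x)=x/(e^x-1)$, and $\phi(x)$ and $x\phi'(x)$ are bounded for $x>0$.

**New covariance.** As in [NZZ], introduce

$$R(k)=\frac1{(2\pi)^3}\sum_p\big(\hat w(p)-\hat w(k-p)\big)\gamma(p).$$

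Since $w$ and the kernel of $\gamma$ are nonnegative, $0\le R\le2a^\varepsilon\lesssim\varepsilon^{-1}$. For $|\varepsilon k|\le1$, symmetrising in $p$ turns the bracket into a second difference. By (Hv) this is $O(|\varepsilon k|^2\langle\varepsilon p\rangle^{-2})$. Therefore

$$R(k)\lesssim\min(\varepsilon|k|^2,\varepsilon^{-1}).$$

In particular $RC^\circ\lesssim\varepsilon$, and we may define

$$C=\frac{C^\circ}{1-RC^\circ},\qquad D=C-C^\circ=R\,C^\circ C.$$

Then $D(0)=0$, and for $p\ne0$

$$0\le D(p)\lesssim\varepsilon^3\min(|\varepsilon p|^{-2},|\varepsilon p|^{-4})\le|p|^{-3}.\tag{16}$$

Thus $\|D\|_{4/3}\to0$, and $C$ and $w$ satisfy their parts of (A1) and (A2).

Since $\mu_{C^\circ}\propto e^{-\langle u,Ru\rangle}\mu_C$, the measure $\nu^\circ$ belongs to the model $(C,w,M)$ with $M=T[C]+R-r$. By (13) and (15),

$$T[C^\circ]=G_\lambda(0)+a^\varepsilon-R+O(\lambda\varepsilon^{-3}).$$

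With (14) this gives, uniformly in $k$,

$$M(k)=6b^\varepsilon+m_0-1+\big(T[D](k)-c_v\big)+o(1).\tag{17}$$

**The finite correction.** If $\varepsilon p\to x\ne0$, convergence of Riemann sums and (15) give

$$\varepsilon^{-3}D(p)\to\frac1{(2\pi)^3|x|^4}\int\frac{\hat v(y)-\hat v(x-y)}{|y|^2}\,dy.$$

The bound (16) provides the integrable majorant $\min(|x|^{-2},|x|^{-4})$. Hence $T[D]$ is uniformly bounded, and $T[D](k)\to c_v$ for each fixed $k$.

**The logarithmic counterterm.** By definition $6b^\varepsilon=\Sigma[\gamma](0)$. By (7),

$$|\Sigma[C](0)-\Sigma[C^\circ](0)|\lesssim\|D\|_{4/3}\to0.$$

Telescoping, Cauchy–Schwarz in $q$, (13) and (15) give

$$|\Sigma[\gamma](0)-\Sigma[C^\circ](0)|\lesssim\sum_p\hat w(p)\big(\lambda+\gamma(p)\|\gamma-C^\circ\|_2\big)\lesssim\lambda\varepsilon^{-3}+\lambda^{1/4}\varepsilon^{-1}\to0.$$

So (17) shows that the models $(C,w,M)$ are admissible with mass $m_0$. Theorem 2 completes the proof. ∎

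## 4. Comparison with the quantum state

Extend $\|\cdot\|_w$ to signed measures $\sigma$. Cauchy–Schwarz gives

$$\|w*\sigma\|_\infty^2\le w(0)\|\sigma\|_w^2,\qquad\sigma(\mathbb T)^2\le(2\pi)^3\|\sigma\|_w^2.\tag{18}$$

In particular $\|u\|^2\lesssim\lambda^{-1/2}+\sqrt{U(u)}$.

Let $\omega=\sum_i\delta_{x_i}$ be the particle configuration. By the choice of $r$, up to an additive constant,

$$\mathbb H_\lambda=\mathbb H_0+\mathbb U,\qquad\mathbb H_0=\lambda\,d\Gamma(1-\Delta),\qquad\mathbb U=\tfrac12\|\lambda\omega-r\|_w^2.$$

Put $Z=\operatorname{Tr}e^{-\mathbb H_0-\mathbb U}$, $Z_0=\operatorname{Tr}e^{-\mathbb H_0}$ and $\Gamma_0=e^{-\mathbb H_0}/Z_0$.

Positivity of relative entropy and Jensen's inequality give

$$0\le\int U\,d\nu_\lambda\le-\log z\le\int U\,d\mu_\lambda=\frac{(2\pi)^3}2\Big(\int wG_\lambda^2+(r-G_\lambda(0))^2\Big)\lesssim\varepsilon^{-2}.\tag{19}$$

The last step uses $(\gamma*\gamma)(p)\lesssim\langle p\rangle^{-1}$, (13) and (14).

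Let $P_u$ be the projection onto the coherent vector $e^{-\|u\|^2/2\lambda}\bigoplus_n(u/\sqrt\lambda)^{\otimes n}/\sqrt{n!}$. In the state $P_u$, the configuration $\omega$ is a Poisson process with intensity $|u|^2/\lambda$. Hence

$$\operatorname{Tr}[\mathbb UP_u]=U(u)+\tfrac\lambda2w(0)\|u\|^2.\tag{20}$$

Fix $\Pi=\Pi_{<j}$, possibly zero, and put $X=\frac\lambda2d\Gamma(\Pi)$. For a single mode, comparing matrix elements shows that

$$e^{-ba^*a}=\frac{e^b}\pi\int_{\mathbb C}e^{-(e^b-1)|\alpha|^2}|\alpha\rangle\langle\alpha|\,d^2\alpha\qquad(b>0).$$

Applying this to each mode gives, for small $\lambda$,

$$\Gamma_0=\int P_u\,d\mu_\lambda,\qquad e^{X-\mathbb H_0}\le Z_0\int e^{\frac34\|\Pi u\|^2}P_u\,d\mu_\lambda.\tag{21}$$

The inequality holds because $\lambda^{-1}e^{\lambda\langle k\rangle^2}(1-e^{-\lambda/2})\le\frac34$ on the modes of $\Pi$.

**Lemma 8.** *There is $0<\delta\lesssim\lambda^{1/2}\varepsilon^{-3}$ such that, for all $u\in L^2$,*

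$$\operatorname{Tr}[e^{-\mathbb U}P_u]\le\exp\big(-(1-\delta)\min(U(u),\lambda^{-1})\big).$$

*Proof.* Let $g=w*|u|^2-r$ and $0\le s\le1$. Expanding $\|\lambda\omega-r-s(|u|^2-r)\|_w^2\ge0$ gives

$$\mathbb U\ge s\Big(\lambda\int g\,d\omega-\int g|u|^2\Big)+(2s-s^2)U.$$

We have $\lambda g\ge-\lambda r\ge-1$, and $e^{-x}-1+x\le x^2$ for $x\ge-1$. The Laplace functional of the Poisson process and (18) therefore give

$$\log\operatorname{Tr}[e^{-\mathbb U}P_u]\le-sU+s^2\lambda\int g^2|u|^2\le-sU+O(1)\,s^2\lambda\varepsilon^{-3}\big(\lambda^{-1/2}+\sqrt U\big)U.$$

Choose $s=\min(1,(\lambda U)^{-1/2})$. Then the right side is at most $-(1-\delta)sU$, and $sU\ge\min(U,\lambda^{-1})$. ∎

The next lemma is a weighted Golden–Thompson inequality. Its proof uses a conjugation of Combes–Thomas type.

**Lemma 9.** *Let $H$ be self-adjoint with $e^{-H}$ trace class. Let $X$ and $B$ be bounded and self-adjoint, with $X$ commuting with $H$. Put $B_s=e^{sX}Be^{-sX}$ and $q=\sup_{0\le s\le1}\|\frac12(B_s+B_s^*)-B\|$. Then*

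$$\operatorname{Tr}[e^Xe^{-H-B}]\le e^q\operatorname{Tr}[e^{X-H}e^{-B}].$$

*Proof.* For an integer $p\ge2$, moving $e^X$ to the right gives

$$e^X\big(e^{-H/p}e^{-B/p}\big)^p=\prod_{i=1}^p\big(e^{(X-H)/p}e^{-B/p}\big)\big(e^{B/p}e^{-B_{1-i/p}/p}\big).$$

The second bracket equals $1+(B-B_{1-i/p})/p+O(p^{-2})$. Multiplying it by its adjoint shows that its norm is at most $1+q/p+O(p^{-2})$.

By the Hölder and Araki–Lieb–Thirring inequalities, the trace norm of the product is at most

$$e^{q+o(1)}\big\|e^{(X-H)/p}e^{-B/p}\big\|_p^p\le e^{q+o(1)}\operatorname{Tr}[e^{X-H}e^{-B}].$$

Let $p\to\infty$. Trotter's formula and lower semicontinuity of the trace norm under strong convergence finish the proof. ∎

**Proposition 10.** *Let $\tau=\lambda^{1/2}\varepsilon^{-5}$ and $\widetilde\Gamma=\int P_u\,d\nu_\lambda$. Then $\|\Gamma_\lambda-\widetilde\Gamma\|_1^2\lesssim\tau$, and $\operatorname{Tr}[e^X\Gamma_\lambda]$ is bounded.*

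*Proof.* We first bound $\operatorname{Tr}[e^Xe^{-\mathbb H_0-\mathbb U}]$, one particle number $n$ at a time. On each sector, $X$ and $\mathbb U$ are bounded.

Suppose $\lambda n>2(2\pi)^3r$. Then (18) gives $\mathbb U\gtrsim(\lambda n)^2\gtrsim\lambda^{-1}$, while $X\le\lambda n/2$. These sectors together contribute at most $Z_0e^{-c/\lambda}$, for some $c>0$.

Suppose instead $\lambda n\le2(2\pi)^3r$. Then $\|\mathbb U\|\lesssim\lambda^{-1}\varepsilon^{-3}$. Since $\mathbb U$ is a two-body operator, $\mathbb U=\sum_{|d|\le2}\mathbb U_d$, where $\mathbb U_d=\mathbb U_{-d}^*$ changes $d\Gamma(\Pi)$ by $d$. Each $\mathbb U_d$ is a Fourier coefficient of $t\mapsto e^{\mathrm it\,d\Gamma(\Pi)}\mathbb Ue^{-\mathrm it\,d\Gamma(\Pi)}$, so $\|\mathbb U_d\|\le\|\mathbb U\|$. Lemma 9 applies with

$$q=\sup_{0\le s\le1}\Big\|\sum_d\big(\cosh(s\lambda d/2)-1\big)\mathbb U_d\Big\|\lesssim\lambda^2\|\mathbb U\|\lesssim\tau.$$

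Sum over $n$, and use (21), Lemma 8 and $\int e^{\frac34\|\Pi u\|^2}d\mu_\lambda\le4^{\operatorname{rank}\Pi}$. This gives

$$Z_0^{-1}\operatorname{Tr}[e^Xe^{-\mathbb H_0-\mathbb U}]\le e^{O(\tau)}\int e^{\frac34\|\Pi u\|^2-(1-\delta)U}d\mu_\lambda+O(e^{-c/\lambda}).$$

For $\delta\le\frac14$, Jensen's inequality bounds the integral by $\big(z\int e^{\|\Pi u\|^2}d\nu_\lambda\big)^{1-\delta}$. By (19), $z^{-\delta}=e^{O(\tau)}$ and $e^{-c/\lambda}\lesssim\tau z$. Therefore

$$\operatorname{Tr}[e^Xe^{-\mathbb H_0-\mathbb U}]\le e^{O(\tau)}Z_0\,z\int e^{\|\Pi u\|^2}d\nu_\lambda.\tag{22}$$

With $\Pi=0$ this says $Z\le e^{O(\tau)}Z_0z$.

In the other direction, (21) and monotonicity of relative entropy give

$$S(\widetilde\Gamma|\Gamma_0)\le S(\nu_\lambda|\mu_\lambda)=-\log z-\int U\,d\nu_\lambda.$$

The state $\widetilde\Gamma\le z^{-1}\Gamma_0$ has finite energy and entropy. Using (20), we obtain

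$$0\le S(\widetilde\Gamma|\Gamma_\lambda)=S(\widetilde\Gamma|\Gamma_0)+\operatorname{Tr}[\mathbb U\widetilde\Gamma]+\log\frac Z{Z_0}\le\log\frac Z{Z_0z}+\frac\lambda2w(0)\int\|u\|^2d\nu_\lambda.$$

By (18) and (19), the last term is $\lesssim\lambda^{1/2}\varepsilon^{-3}\le\tau$.

Hence $S(\widetilde\Gamma|\Gamma_\lambda)\lesssim\tau$, and Pinsker's inequality gives the first assertion. The same display gives $Z\ge e^{-O(\tau)}Z_0z$. Together with (22) and Proposition 7, this gives the second. ∎

## 5. Proof of Theorem 1

The hypothesis $\lambda\varepsilon^{-10}\to0$ says that $\tau\to0$. After rescaling $f$ we may assume $\|\varphi\|=1$. Put $\mathsf n=\lambda a^*(\varphi)a(\varphi)$.

In the state $P_u$, the observable $\mathsf n/\lambda$ is Poisson with mean $|\langle\varphi,u\rangle|^2/\lambda$. For bounded Lipschitz $f$ this gives

$$\big|\operatorname{Tr}[f(\mathsf n)P_u]-f(|\langle\varphi,u\rangle|^2)\big|\lesssim\sqrt\lambda\,|\langle\varphi,u\rangle|.$$

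Integrate against $\nu_\lambda$ and apply Propositions 7 and 10. It follows that the law of $\mathsf n$ in the state $\Gamma_\lambda$ converges weakly to the law of $|\langle\varphi,u\rangle|^2$ under $\nu$.

Choose $\Pi$ with $\Pi\varphi=\varphi$. Then $\mathsf n$ commutes with $X$ and $\mathsf n\le2X$. By Proposition 10, $\operatorname{Tr}[e^{\mathsf n/2}\Gamma_\lambda]$ is bounded. Uniform integrability extends the convergence to every continuous $f$ of polynomial growth.

Finally,

$$n!\,\lambda^n\langle\varphi^{\otimes n},\Gamma_\lambda^{(n)}\varphi^{\otimes n}\rangle=\operatorname{Tr}\big[\mathsf n(\mathsf n-\lambda)\cdots(\mathsf n-(n-1)\lambda)\,\Gamma_\lambda\big].$$

The convergence of the density matrices therefore follows from that of the moments of $\mathsf n$. ∎
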